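\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\BC}{\mathcal{B}_{\aleph_0}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{$\mathcal{B}_2$ and the limit points of $\mathcal{B}_{\aleph_0}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\B_m$ be the set of bases $q\in(1,2)$ in which some number has exactly $m$ expansions with digits $0$ and $1$. We exhibit infinitely many elements of $\B_2$ which are not limit points of $\BC$, and a set of Hausdorff dimension greater than $0.41$ of limit points of $\BC$ which belong to no $\B_m$, $2\leq m<\infty$. Thus, both directions of a question of Baker have a negative answer.

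We also show that every limit point of $\B_2$ is a limit point of $\BC$, and that the smallest limit point of $\B_m$ is $q_f=1.75487\dots$ for every finite $m\geq2$. The last result settles a question of Baker and Sidorov whose answer was known for $m=2$.
\end{abstract}

\maketitle

\section{Introduction}

An expansion of a real number $x$ in a base $q\in(1,2)$ is a sequence $(d_i)_{i\geq1}$ of zeros and ones with $x=\sum d_iq^{-i}$.

Almost every $x\in[0,1/(q-1)]$ has a continuum of expansions \cite{Si03}, but Erd\H{o}s, Horv\'ath and Jo\'o \cite{EHJ}, \cite{EJ} found that all positive finite cardinalities and $\aleph_0$ occur as well. This gives rise to the sets
$$\B_m:=\{q\in(1,2):\text{ some } x \text{ has exactly } m \text{ expansions in base } q\},\quad m=2,3,\dots,\aleph_0.$$

In 2009, Sidorov \cite{Si09} proved that the two smallest elements of $\B_2$ are $q_s=1.71064\dots$ and the real root $q_f=1.75487\dots$ of $q^3-2q^2+q-1$. He also showed that $\B_2\supset[T,2)$, where $T=1.83928\dots$ is the tribonacci number. Later, Baker and Sidorov \cite{BS} obtained $\min\B_m=q_f$ for all finite $m\geq3$, Komornik and Kong \cite{KK} established that $\B_2$ is closed, and Baker and Bender \cite{BB} found explicit intervals inside each $\B_m$ with $m$ finite.

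The set $\BC$ behaves differently: it is not closed, by a theorem of Zou and Kong \cite{ZK}. On the other hand, it accumulates at both $q_s$ and $q_f$ (see \cite{Si09}, \cite{Ba}). In view of these two examples, Baker \cite[Section 5]{Ba} raised the following questions:
\begin{itemize}
\item[(Q1)] if $q\in\B_m$ for some integer $m\geq2$, is $q$ a limit point of $\BC$?
\item[(Q2)] if $q$ is a limit point of $\BC$, is $q\in\B_m$ for some integer $m\geq2$?
\end{itemize}
A neighbouring problem was posed by Baker and Sidorov \cite[Section 5]{BS}:
\begin{itemize}
\item[(Q3)] what is the smallest limit point of $\B_m$, and does it lie below or above the Komornik--Loreti constant $1.78723\dots$?
\end{itemize}
Komornik and Kong \cite{KK} solved (Q3) for $m=2$. In this paper we answer all three questions. We begin by fixing the notation.

\subsection{Some standard facts about expansions}

From now on, all bases lie in $[7/4,2)$. Put $R:=1/(q-1)$. The substitution $\eps_i=2d_i-1$, $X=2x-R$ turns an expansion of $x$ into a representation $X=\sum\eps_iq^{-i}$ with digits $\pm1$, which we call an expansion of $X$. Its \emph{remainders} are $X_0:=X$ and $X_n:=qX_{n-1}-\eps_n$. A sequence of signs is an expansion of $X$ if and only if $|X_n|\leq R$ for all $n$.

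Let $N(X)$ be the number of expansions of $X$. Then $N(-X)=N(X)$, and $N(X)\geq1$ precisely when $|X|\leq R$. Hence we may fold $[-R,R]$ at the origin and work with a unimodal map (compare \cite{ACS}). Define
$$f(r):=|qr-1|\quad(0\leq r\leq R),\qquad \sigma:=\frac{R-1}{q},\qquad S:=[0,\sigma].$$
The map $f$ preserves $[0,R]$ and $[0,1]$, and
$$N(r)=\begin{cases}N(f(r))&\text{if }\sigma<r\leq R,\\ N(1-qr)+N(1+qr)&\text{if }r\in S.\end{cases}$$
We call $S$ the \emph{switch region} and $1\pm qr$ the \emph{children} of $r\in S$. The points of $[0,R]$ with a unique expansion form the set
$$U:=\{r\in[0,R]:f^n(r)>\sigma\text{ for all }n\geq0\}.$$
For $y\in[0,R]\setminus U$, we denote by $E(y)$ the first term of $y,f(y),f^2(y),\dots$ lying in $S$, so that $N(y)=N(E(y))$. Finally, we write $\sigma_n:=f^n(\sigma)$. In particular, $\sigma_1=2-R$ and $\sigma_2=2q-2-R$.

All these objects depend on the base, and we write $U_q$, $\sigma(q)$, etc.\ when necessary.

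\subsection{Itineraries}

The inverse branches of $f$ are given by the affine maps
$$g(r):=\frac{1+r}{q},\qquad h(r):=\frac{1-r}{q},$$
both of which send $[-R,R]$ into itself. A finite word in the letters $g,h$ is identified with the corresponding composition. For instance, $gh^3=g\circ h\circ h\circ h$.

If the orbit of $r$ avoids $1/q$, as it does when $r\in U$, then $r$ has an \emph{itinerary} $\omega\in\{g,h\}^{\mathbb N}$, where $\omega_{n+1}=g$ if and only if $f^n(r)>1/q$. We recover $r$ as $\pi_q(\omega)$, where
\begin{equation}\label{e.pi}
\pi_q(\omega):=\lim_{n\to\infty}\omega_1\dots\omega_n(0)=\sum_{i\geq1}\eps_iq^{-i}.
\end{equation}
Here $\eps_1=1$, and $\eps_{i+1}=\eps_i$ or $-\eps_i$ according as $\omega_i=g$ or $h$. Note that $q\mapsto\pi_q(\omega)$ is Lipschitz uniformly in $\omega$, and that $\omega\mapsto\pi_q(\omega)$ is continuous uniformly in $q$.

\subsection{Statement of the main results}

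Let $\gamma=1.76929\dots$ be the real root of $q^3-2q-2$. By the intermediate value theorem, for large $j$ the equations
\begin{equation}\label{e.gammaj}
(-q)^j(q^2+1)(q^3-2q-2)=-2
\end{equation}
have roots $\gamma_j\neq\gamma$ with $\gamma_j\to\gamma$. These bases give a negative answer to (Q1):

\begin{theorem}\label{t.A}
For all sufficiently large $j$, the base $\gamma_j$ belongs to $\B_2$ and is not a limit point of $\BC$.
\end{theorem}

Such examples can only occur at isolated points of $\B_2$:

\begin{theorem}\label{t.B}
Every limit point of $\B_2$ in $(1,2)$ is a limit point of $\BC$. In particular, $\BC$ is dense in $[T,2)$.
\end{theorem}

In contrast, (Q2) fails on a large set:

\begin{theorem}\label{t.C}
The set of limit points of $\BC$ in $[1.793,1.796]$ which belong to no $\B_m$, $2\leq m<\infty$, has Hausdorff dimension greater than $0.41$.
\end{theorem}

Our last result answers (Q3):

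\begin{theorem}\label{t.D}
For every integer $m\geq2$, the smallest limit point of $\B_m$ is $q_f$.
\end{theorem}

\begin{remark}
Our counterexamples to (Q1) have $m=2$. We do not decide whether there are counterexamples with $m\geq3$.
\end{remark}

\subsection{Why does $\BC$ stay away from $\gamma_j$?}

Outside $\B_2$, countably many expansions require a path which comes back to $S$ infinitely often and leaves behind a child in $U$ at each visit. Near $\gamma_j$, such a path meets two conflicting constraints:
\begin{itemize}
\item \emph{local uniqueness}: all of its visits to $S$ are close to $0$;
\item \emph{replication}: once it comes near the $2$-cycle of $f$, it repeats this cycle until it enters $S$ at a definite distance from $0$.
\end{itemize}
A congruence modulo $13$ rules out the routes back to $0$ which avoid the $2$-cycle.

The combination of a uniqueness property with a replication property is the technique used to separate the Markov and Lagrange spectra. It is due to Freiman \cite{Fr}, and our terminology is that of \cite{LMMV}. Here local uniqueness is proved arithmetically, from the fact that $\gamma$ has norm $2$. The use of algebraic integers of norm $\pm2$ in the study of expansions goes back to Garsia \cite{Ga}.

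\subsection{Organization of the paper}

Section \ref{s.prelim} gathers the general lemmas. Replication and local uniqueness are the subjects of Sections \ref{s.rep} and \ref{s.uniq}, and they are combined in Section \ref{s.A} to give Theorem \ref{t.A}. Theorems \ref{t.B}, \ref{t.C} and \ref{t.D} are proved in Sections \ref{s.B}, \ref{s.C} and \ref{s.D}, which can be read directly after Section \ref{s.prelim}.

\section{Preliminaries}\label{s.prelim}

\subsection{Finitely and countably many expansions}

The three lemmas of this subsection are versions of criteria in \cite{Si09} and \cite{Ba}. We include their short proofs.

\begin{lemma}\label{l.two}
One has $q\in\B_2$ if and only if $v+w=2$ for some $v,w\in U$. Moreover, $\B_m\subset\B_2$ for every integer $m\geq2$.
\end{lemma}

\begin{proof}
If $v+w=2$ with $v,w\in U$, then $r=|v-1|/q$ lies in $S$ and has children $v$ and $w$, so $N(r)=2$. Conversely, suppose that $N$ takes a finite value $\geq2$. The least such value is attained at some $r\in S$. Both children of $r$ have fewer expansions than $r$, so they lie in $U$, and their sum is $2$.
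\end{proof}

\begin{definition}
A finite word $P$ is a \emph{return word} if $E(P(r))=r$ for all $r\in S$. A \emph{chain} is a sequence $r_0,r_1,\dots$ in $S$ such that, for each $i$, one child of $r_i$ lies in $U$ and the other child $w$ satisfies $E(w)=r_{i+1}$.
\end{definition}

\begin{lemma}\label{l.loop}
Let $v\in U$ and $r=|v-1|/q$, and let $P$ be a finite word with $v+P(r)=2$. Then $r\in S$. If in addition $E(P(r))=r$, for instance if $P$ is a return word, then $q\in\BC$.
\end{lemma}

\begin{proof}
The numbers $v$ and $P(r)$ are $1\pm qr$, and both are at most $R$. Hence $r\in S$. If $E(P(r))=r$, an expansion of $r$ either goes around the loop through $P(r)$ forever, or does so $n\geq0$ times and then passes to $v$. Thus $N(r)=\aleph_0$.
\end{proof}

\begin{lemma}\label{l.chain}
If $q\in\BC\setminus\B_2$, then there is a chain in base $q$.
\end{lemma}

\begin{proof}
Let $N(X)=\aleph_0$. The expansions of $X$ form a compact subset of $\{\pm1\}^{\mathbb N}$. Its derived set is nonempty, compact and countable, so it has an isolated point $\eps$. Let $F_n$ be the set of expansions of $X$ which first differ from $\eps$ at position $n+1$.

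For large $n$, the set $F_n$ is compact and discrete, hence finite. By Lemma \ref{l.two}, it then has at most one element. Also, $F_n\neq\emptyset$ if and only if the remainder $X_n$ of $\eps$ satisfies $|X_n|\in S$, and this happens for infinitely many $n$. From some point on, these numbers $|X_n|$ form a chain.
\end{proof}

\subsection{Transversality}

The next lemma is a variant of \cite[Lemma 3.4]{KK}.

\begin{lemma}\label{l.trans}
Let $v,w\in[0,R]$ have itineraries $\alpha,\beta$ in base $q$, and suppose that $v+w=2$. Then $G(t):=\pi_t(\alpha)+\pi_t(\beta)-2$ satisfies $G'(q)<0$.
\end{lemma}

\begin{proof}
If $r$ has itinerary $\omega$, then \eqref{e.pi} gives
$$-q\,\frac{d}{dt}\pi_t(\omega)\Big|_{t=q}=\sum_{i\geq1}i\,\eps_iq^{-i}=r+\sum_{n\geq1}\eps_{n+1}f^n(r)q^{-n}.$$
A term with $\eps_{n+1}=-1$ comes after a letter $h$, so it has $f^n(r)\leq1$. Say $v\geq1$. Then $\alpha$ begins with $gg$, because $q-1>1/q$, so the negative terms for $v$ have $n\geq3$. Therefore
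$$-qG'(q)\geq2-R-\frac{R}{q^2}\geq2-\frac43\cdot\frac{65}{49}>0.\qedhere$$
\end{proof}

\subsection{Points of period one and two}

The fixed points of $f$ are $R=g(R)$ and $p=h(p)$, and $f$ has the $2$-cycle $a=h(b)$, $b=g(a)$, where
$$p:=\frac1{q+1},\qquad a:=\frac{q-1}{q^2+1},\qquad b:=\frac{q+1}{q^2+1}.$$
For $l\geq0$, we put
$$z_l:=h^l(a)=p+\zeta_l,\qquad \zeta_l:=-\frac{2\,(-q)^{-l}}{(q+1)(q^2+1)},$$
and we set $z_\infty:=p$, $\zeta_\infty:=0$. With $\Delta:=R-p=2/(q^2-1)$, we have
\begin{equation}\label{e.gk}
g^k(p+\zeta)=R-(\Delta-\zeta)q^{-k}.
\end{equation}
The set
$$Z:=\{R\}\cup\{g^k(z_l):k\geq0,\ 0\leq l\leq\infty\}$$
is $f$-invariant, and its minimum is $a$. Since
\begin{equation}\label{e.e}
e:=q(a-\sigma)=2-b-R=\frac{2(q^3-2q^2+q-1)}{(q-1)(q^2+1)},
\end{equation}
we see that $Z\subset U$ whenever $q>q_f$. The points $g^k(p)$ lie in $U$ for all $q\geq 7/4$, as $p>\sigma$.

\section{Replication mechanism near $\gamma$}\label{s.rep}

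In base $\gamma$, one has $1/\gamma=0.5651\dots$, $p=0.3611\dots$, $a=0.1862\dots$ and
\begin{gather*}
\sigma=0.1695\dots,\quad\sigma_1=0.7001\dots,\quad\sigma_2=0.2386\dots,\\
\sigma_3=0.5776\dots,\quad\sigma_4=0.0221\dots
\end{gather*}
In this section, $q$ is close enough to $\gamma$ that
$$0.02<\sigma_4<\sigma<a<\sigma_2<p<1/q<\sigma_3<\sigma_1.$$

\begin{lemma}[Replication]\label{l.rep}
If $y\in[\sigma,\sigma_2]$ and $y\neq a$, then the orbit of $y$ meets $[0,\sigma)$, and $E(y)\geq\sigma_4$.
\end{lemma}

\begin{proof}
We have $f([\sigma,\sigma_2])=[\sigma_3,\sigma_1]\subset(1/q,1)$. Hence $f^2$ is affine on $[\sigma,\sigma_2]$, with slope $-q^2$, fixed point $a$ and image $[\sigma_4,\sigma_2]$. So the $f^2$-orbit of $y$ stays in $[\sigma,\sigma_2]$ for a finite time and then falls into $[\sigma_4,\sigma)$.
\end{proof}

\begin{corollary}\label{c.Z}
If the orbit of $r$ avoids $[0,\sigma)$, then $r\in Z$. In particular, $U=Z$.
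\end{corollary}

\begin{proof}
The orbit avoids $1/q$, so $r$ has an itinerary. If it is $g^\infty$ or $g^kh^\infty$, then $r=R$ or $r=g^k(p)$. Otherwise it begins with $g^kh^lhg$ for some $k,l\geq0$, and $r=g^kh^lhg(y)$ for a point $y$ of the orbit. From $hg(y)\geq\sigma=hg(\sigma_2)$ we get $y\in[\sigma,\sigma_2]$. Thus $y=a$ by Lemma \ref{l.rep}, and $r=g^k(z_l)$.
\end{proof}

\section{Local uniqueness near $\gamma$}\label{s.uniq}

\subsection{Arithmetic of the base $\gamma$}

In this subsection $q=\gamma$. Let $\mathcal O:=\mathbb Z[\gamma]$ and $A:=\mathbb Z[\gamma,\gamma^{-1}]$. The relation $\gamma^3=2\gamma+2$ shows that
$$p=\gamma^2-\gamma-1\in\mathcal O,\qquad g(p)=\gamma-1,\qquad g^2(p)=1.$$
Also, $\mathcal O/\gamma\mathcal O$ has two elements: $n_0+n_1\gamma+n_2\gamma^2\in\mathcal O$ is divisible by $\gamma$ if and only if $n_0$ is even. Finally, there are ring homomorphisms
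$$\chi_3:A\to\mathbb F_3,\quad\gamma\mapsto1,\qquad\qquad\chi_{13}:A\to\mathbb F_{13},\quad\gamma\mapsto8.$$

\begin{lemma}\label{l.cong}
The seven numbers $0,\pm R,\pm a,\pm b$ are pairwise incongruent modulo the additive group $A$.
\end{lemma}

\begin{proof}
Let $D:=(\gamma-1)(\gamma^2+1)$. The map $(\chi_3,\chi_{13})$ vanishes on $DA$. It sends $DR=\gamma^2+1$, $Da=(\gamma-1)^2$ and $Db=\gamma^2-1$ to $(2,0)$, $(0,10)$ and $(0,11)$. These three elements, their negatives and $(0,0)$ are all distinct.
\end{proof}

\begin{lemma}\label{l.mod5}
Suppose that $r\in S$ has a child $v\in U$, and that its other child has an expansion whose remainders eventually lie in $U\cup(-U)$. Then $v=g^k(p)$ with $k\equiv2\pmod5$.
\end{lemma}

\begin{proof}
The number $(v-1)/\gamma=\pm r$ has two expansions $\eps,\eps'$ whose remainders satisfy $X_1=v$ and $X_1'=v-2$, and eventually lie in $U\cup(-U)$. Put $Y_n:=(X_n-X_n')/2$. Then
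\begin{equation}\label{e.Y}
Y_1=1,\qquad \gamma Y_{n-1}=Y_n+c_n,\qquad c_n:=\frac{\eps_n-\eps_n'}{2}\in\{0,\eps_n\}.
\end{equation}
In particular $Y_n\in\mathcal O$. Moreover, $Y_n\neq0$ for all $n\geq1$, since the first zero would give $\gamma Y_{n-1}=\pm1$.

By Corollary \ref{c.Z}, the remainders $X_n$ and $X_n'$ lie in $\{\pm p,\pm R,\pm a,\pm b\}$ for large $n$. They are distinct and congruent modulo $A$. As $p\in A$, Lemma \ref{l.cong} forces $X_n=-X_n'=\pm p$. It follows that $v=g^k(p)$ for some $k\geq0$, and that $Y_n=X_n$ for large $n$.

We now read \eqref{e.Y} backwards. Exactly one of $Y_n$ and $Y_n+\eps_n$ is divisible by $\gamma$ in $\mathcal O$, so $Y_{n-1}$ is determined by $Y_n$ and $\eps_n$. For $n\geq k+2$, we have $\gamma X_{n-1}=X_n+\eps_n$ with $X_{n-1}=\pm p\in\mathcal O$. Descending induction thus gives $Y_{k+1}=X_{k+1}=p$.

For $2\leq n\leq k+1$, we have $\eps_n=1$. Hence $Y_{n-1}=\Phi(Y_n)$, where $\Phi(y)$ is the one of $y/\gamma$ and $(y+1)/\gamma$ which lies in $\mathcal O$. The $\Phi$-orbit of $p$ is the $5$-cycle
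$$p\ \mapsto\ \gamma-1\ \mapsto\ 1\ \mapsto\ \gamma^2-2\ \mapsto\ -\gamma^2+\gamma+2\ \mapsto\ p.$$
Since $\Phi^k(p)=Y_1=1$, we conclude that $k\equiv2\pmod 5$.
\end{proof}

\subsection{Passage to nearby bases}

\begin{lemma}[Local uniqueness]\label{l.uniq}
Let $q_n\to\gamma$ and $r_n\in S_{q_n}$. Suppose that, in base $q_n$, either both children of $r_n$ lie in $U$, or $r_n$ is a term of a chain. Then $r_n\to0$.
\end{lemma}

\begin{proof}
Denote the children of $r_n$ by $v_n\in U_{q_n}$ and $w_n$. In both cases, $w_n$ has an expansion with at most one remainder in $[-\sigma(q_n),\sigma(q_n)]$. Indeed, in the case of a chain, we go to its next term and choose there the child in $U$. Along a subsequence, these expansions converge and $(r_n,v_n,w_n)\to(r,v,w)$. It suffices to show that $r=0$ for every such subsequence.

In base $\gamma$, the orbit of $v$ avoids $[0,\sigma)$, so $v\in U$ by Corollary \ref{c.Z}. The limiting expansion of $w$ has $|X_i|\geq\sigma$ for all large $i$. For such $i$, the number $|X_{i+1}|$ is either $f(|X_i|)$ or $1+\gamma\sigma=R$. By Corollary \ref{c.Z} again, $|X_i|$ eventually lies in $U$. Hence Lemma \ref{l.mod5} applies, and
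\begin{equation}\label{e.child}
r\text{ has a child }v=g^k(p)\text{ with }k\equiv2\pmod5.
\end{equation}
If $k=2$, then $v=1$ and $r=0$.

Suppose that $k\geq7$. By \eqref{e.gk}, we have $w=\sigma_1+\Delta\gamma^{-k}$, and so
$$f(w)=\sigma_2+\Delta\gamma^{1-k},\qquad f^2(w)=\sigma_3-\Delta\gamma^{2-k},\qquad f^3(w)=|\sigma_4-\Delta\gamma^{3-k}|.$$
Here $\Delta\gamma^{3-k}$ equals $0.0958\dots$ for $k=7$, and is less than $0.006$ for $k\geq12$. Thus $f(w)\in(0.23,0.27)$, $f^2(w)\in(0.52,0.58)$ and $r':=f^3(w)\in(0,0.08)$.

Consequently, for large $n$ we have $w_n\notin U_{q_n}$, so $r_n$ is a term of a chain, and the next terms converge to $r'$. Applying \eqref{e.child} to these next terms, we see that $r'$ has a child which equals $1$ or is at least $g^7(p)=1.28\dots$ This is impossible, because the children of $r'$ lie in $(0.85,1.15)\setminus\{1\}$.
\end{proof}

\section{Proof of Theorem \ref{t.A}}\label{s.A}

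Let
$$\theta(q):=f^2(1)-p=\frac{q^3-2q-2}{q+1}.$$
Equation \eqref{e.gammaj} says that $\theta=\zeta_j$. Hence $1=g^2(z_j)\in U$ in base $\gamma_j$, and $\gamma_j\in\B_2$ by Lemma \ref{l.two}.

We shall use the following observation twice. If $q$ is close to $\gamma$ and $r\in S$ is close to $0$, then the children of $r$ and their images under $f$ lie outside $S$, and $f^2(1\pm qr)=p+\theta\pm q^3r$. The only points of $U=Z$ below $1/q$ are the $z_l$. Therefore, if $r$ has children $v\in U$ and $w$, then
\begin{equation}\label{e.children}
f^2(v)=p+\zeta_l\quad\text{and}\quad f^2(w)=p+2\theta-\zeta_l\qquad\text{for some }0\leq l\leq\infty.
\end{equation}

\subsection{The base $\gamma_j$ is isolated in $\B_2$}

By Lemmas \ref{l.two} and \ref{l.uniq} and by \eqref{e.children}, every $q\in\B_2$ in some neighbourhood of $\gamma$ satisfies an equation
$$2\theta(q)=\zeta_l(q)+\zeta_{l'}(q),\qquad0\leq l\leq l'\leq\infty.$$
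Each of these equations has finitely many roots, as its two sides are distinct rational functions. So, if $j$ is large and $\B_2$ accumulates at $\gamma_j$, we may let $l'\to\infty$ and obtain $2\zeta_j=\zeta_l$ in base $\gamma_j$ for some $l\leq\infty$. Then $l$ is finite and $2=(-\gamma_j)^{j-l}$, which contradicts $1<\gamma_j<2<\gamma_j^2$.

\subsection{There are no chains near $\gamma_j$}

Suppose that infinitely many $\gamma_j$ are limit points of $\BC$. By the previous subsection, for these $j$ we can choose $q_j\in\BC\setminus\B_2$ with
$$q_j\to\gamma\qquad\text{and}\qquad\theta(q_j)/\zeta_j(q_j)\to1.$$
Lemma \ref{l.chain} provides two consecutive terms $r_j,r_j'$ of a chain in base $q_j$. Both tend to $0$ by Lemma \ref{l.uniq}. By \eqref{e.children}, in base $q_j$ we have
$$r_j'=E(p+2\theta-\zeta_l),\qquad\text{where } l=l(j)\to\infty.$$

Pass to a subsequence along which $l-j$ converges in $\mathbb Z\cup\{\pm\infty\}$. Put $i:=\min\{j,l\}$ and write $2\theta-\zeta_l=u_j\zeta_i$. Then $u_j\to u$, where
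$$u\in\{2-\tau,\ 2\tau-1\}\qquad\text{for some }\tau\in\{0\}\cup\{(-\gamma)^{-n}:n\geq0\}.$$
In particular $|u\,\zeta_4(\gamma)|<0.06$. Hence, for large $j$, the points $p+u_j\zeta_n$ with $4\leq n\leq i$ lie in $(\sigma,1/q)$, and $f$ sends $p+u_j\zeta_n$ to $p+u_j\zeta_{n-1}$. It follows that
$$r_j'=E(y_j),\qquad y_j:=p(q_j)+u_j\zeta_4(q_j)\ \longrightarrow\ y:=p(\gamma)+u\,\zeta_4(\gamma).$$

Since $\chi_{13}(\tau)\in\{0,1,5,8,12\}$, we have $\chi_{13}(u)\neq0$. Thus the element
$$(\gamma^2+1)y=(\gamma^2+1)p-2up\gamma^{-4}$$
of $A$ is not in the kernel of $\chi_{13}$, whereas $\gamma^2+1$ is. This shows that $y\notin A$. As $g$ and $h$ preserve $A$, the orbit of $y$ in base $\gamma$ contains neither $0$ nor $p$. It does not contain $R$ either, because $y<1$.

Let $n_j$ be the time at which the orbit of $y_j$ first enters $S$. If $n_j$ were equal to some $n$ infinitely often, we would get $f^n(y)=\lim r_j'=0$. So $n_j\to\infty$, and the orbit of $y$ avoids $[0,\sigma)$. By Corollary \ref{c.Z}, $f^n(y)=a$ for some $n$. For large $j$, we then have $n<n_j$ and $f^n(y_j)\in(\sigma,\sigma_2)$ in base $q_j$. Lemma \ref{l.rep} gives $r_j'\geq\sigma_4>0.02$, contrary to $r_j'\to0$. This proves Theorem \ref{t.A}.

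\section{Proof of Theorem \ref{t.B}}\label{s.B}

Let $q\in(1,2)$ be a limit point of $\B_2$. Since $\B_2\cap(1,q_f)=\{q_s\}$ by \cite{Si09}, we have $q\geq q_f>7/4$. We distinguish three cases according to the orbit of $\sigma$.

\subsection{The orbit of $\sigma$ meets $[0,\sigma)$}

Let $\sigma_n<\sigma$. There is $d>0$ such that $f^n([\sigma,\sigma+d])\subset S$ in all bases $t$ close to $q$, and hence $U_t\subset(\sigma(t)+d,R(t)]$. Since the functions $t\mapsto\pi_t(\omega)$ are equicontinuous, the set $\Sigma$ of itineraries of $U_t$ does not depend on $t$ in a smaller neighbourhood $V$ of $q$. Moreover, $\Sigma$ is compact.

Take $q_n\in\B_2\setminus\{q\}$ with $q_n\to q$, and $\alpha_n,\beta_n\in\Sigma$ with $\pi_{q_n}(\alpha_n)+\pi_{q_n}(\beta_n)=2$. We may assume that $(\alpha_n,\beta_n)\to(\alpha,\beta)$. By Lemma \ref{l.trans}, the function $G(t)=\pi_t(\alpha)+\pi_t(\beta)-2$ has a simple zero at $q$. Hence $(\alpha_n,\beta_n)\neq(\alpha,\beta)$ for large $n$. By symmetry, we may assume that $\beta_n\neq\beta$ for all $n$. Let $P_n$ be the longest common prefix of $\beta_n$ and $\beta$.

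We claim that $P_nh$ is a return word in every base $t\in V$. Indeed, the points $\pi_t(\beta)$ and $\pi_t(\beta_n)$ are, in some order, $P_nh(y)$ and $P_ng(y')$ with $y,y'\in U_t$. For $r\in S$ we have $h(y)<h(r)<g(y')$. So the orbit of $P_nh(r)$ stays between two orbits in $U_t$ until it reaches $h(r)$, and its next point is $r$.

Now put $r(t):=|\pi_t(\alpha)-1|/t$. The continuous functions
$$G_n(t):=\pi_t(\alpha)+P_nh(r(t))-2,$$
where $P_nh$ is evaluated in base $t$, converge uniformly to $G$. Thus they have zeros $t_n\to q$, and $t_n\in\BC$ by Lemma \ref{l.loop}. Finally, $t_n\neq q$, because $2-\pi_t(\alpha)$ lies in $U_t$ for $t=q$ but not for $t=t_n$.

\subsection{The orbit of $\sigma$ avoids $[0,\sigma)$ and returns to $\sigma$}\label{ss.periodic}

We show that every $q\geq q_f$ with this property is a limit point of $\BC$. Write $\sigma_1=Q(\sigma)$, where $Q$ is the itinerary of $\sigma_1$ until its first visit to $\sigma$. In a base $t$ close to $q$, let
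$$r_k(t):=\frac{g^k(p)-1}{t},\qquad G_k(t):=g^k(p)+Q(r_k(t))-2.$$
As $k\to\infty$, we have $r_k\to\sigma$ and $G_k\to Q(\sigma)-\sigma_1=Qh(\sigma_1)-\sigma_1$, uniformly in $t$. Since $Qh$ is a contraction with fixed point $\pi_t((Qh)^\infty)$, this limit has the sign of
$$\pi_t((Qh)^\infty)-\sigma_1=\pi_t((Qh)^\infty)+\pi_t(g^\infty)-2.$$
By Lemma \ref{l.trans}, it changes sign at $q$. Hence the $G_k$ have zeros $t_k\to q$.

For large $k$, the orbit of $Q(r_k)$ in base $t_k$ stays outside $S$ until it reaches $r_k$, by continuity. So $t_k\in\BC$ by Lemma \ref{l.loop}. Moreover, $t_k\neq q$: in base $t_k$ the fixed point of $hQ$ is $r_k<\sigma$, while in base $q$ it is $\sigma$.

\subsection{The orbit of $\sigma$ never returns to $S$}

The point $\sigma_1=2-R$ corresponds to $x=1$. So, in this case, $q$ belongs to the set $\mathcal U$ of bases in which $1$ has a unique expansion. Komornik and Loreti proved that $\min\mathcal U=1.78723\dots$ \cite{KL98} and that $\overline{\mathcal U}\setminus\mathcal U$ is dense in $\overline{\mathcal U}$ \cite{KL07}.

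In a base $t\in\overline{\mathcal U}\setminus\mathcal U$, the orbit of $\sigma_1$ meets $S$, and it avoids $[0,\sigma)$ by continuity. By Subsection \ref{ss.periodic}, every such $t$ is a limit point of $\BC$, and therefore so is $q$.

This proves the first assertion of Theorem \ref{t.B}. The second one follows from Sidorov's inclusion $[T,2)\subset\B_2$.

\section{Proof of Theorem \ref{t.C}}\label{s.C}

Let $I:=[1.793,1.796]$ and $\varphi:=(1+\sqrt5)/2$. For $q\in I$, we have $0.142<\sigma<0.146$, $0.3576<p<0.3581$ and $1/q>0.556$. The function $p-\sigma_2$ is decreasing on $I$, with values in $(0.0219,0.0331)$. Using $\sigma_n=p-(-q)^{n-2}(p-\sigma_2)$ successively for $n=3,\dots,6$, we find
$$\sigma_3\in(0.39,0.42),\quad\sigma_4\in(0.25,0.29),\quad\sigma_5\in(0.48,0.55),\quad\sigma_6\in(0.01,0.14).$$
Thus, throughout $I$,
\begin{equation}\label{e.order}
0<\sigma_6<\sigma<\sigma_4<\sigma_2<p<\sigma_3<\sigma_5<1/q<\sigma_1.
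\end{equation}

\subsection{Unique expansions for $q\in I$}

Let $\Sigma$ be the compact set consisting of $g^\infty$, the sequences $g^kh^\infty$, and the sequences
$$g^kh^lW_1W_2\dots\qquad\text{with }k,l\geq0\text{ and }W_i\in\{gh,gh^3\}.$$
Let $\Psi:=hgh^3g$. This is an increasing contraction, and we denote its fixed point by $c$.

\begin{lemma}\label{l.I}
For every $q\in I$:
\begin{itemize}
\item[(i)] the set of itineraries of $U$ is $\Sigma$;
\item[(ii)] for every finite prefix $P$ of an element of $\Sigma$, the points of $U$ whose itineraries begin with $P$ form a set of Hausdorff dimension $\log\varphi/(2\log q)$;
\item[(iii)] $\Psi^n$ is a return word for all $n\geq1$, and $\min U=c$.
\end{itemize}
\end{lemma}

\begin{proof}
It follows from \eqref{e.order} that
\begin{equation}\label{e.inv}
y\in[1/q,\sigma_1)\ \Longrightarrow\ h(y),\,h^3(y)\in(\sigma,\sigma_2)\ \text{ and }\ gh(y),\,gh^3(y)\in[1/q,\sigma_1).
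\end{equation}
The last inclusion also holds for $y=\sigma_1$. Moreover, $(\sigma_5,1/q]\cap U=\emptyset$, because $f$ maps this interval into $S$.

(i) Suppose that $y\in U$ has an itinerary beginning with $hg$. Then $f^2(y)<\sigma_2$, so the third letter is $h$. If the fourth letter is also $h$, then $f^4(y)<\sigma_4$ and $f^5(y)>\sigma_5$, so the fifth and sixth letters are $h$ and $g$. Hence every occurrence of $hg$ is followed by $hg$ or $h^3g$, and all itineraries lie in $\Sigma$.

Conversely, the attractor $K$ of the contractions $gh$ and $gh^3$ lies in $[1/q,\sigma_1)$ by \eqref{e.inv}. So all points $g^kh^l(y)$ with $y\in K$ exceed $\sigma$. Together with $R$ and the points $g^k(p)$, they form the $f$-invariant set $\pi_q(\Sigma)$, which is therefore contained in $U$.

(ii) The sets $gh(K)$ and $gh^3(K)$ are disjoint, as their points have different itineraries. Hence $s=\dim_HK$ satisfies $q^{-2s}+q^{-4s}=1$, that is, $q^{2s}=\varphi$. The set in question contains a similar copy of $K$, and is covered by countably many such copies and points.

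(iii) If $y\in[0,\sigma_2)$, then $g(y)\in[1/q,\sigma_1)$. By \eqref{e.inv}, $\Psi(y)\in(\sigma,\sigma_2)$, its first five iterates lie outside $S$, and its sixth iterate is $y$. Hence $\Psi^n$ is a return word.

By (i), $c\in U$. Let $y=\min U\in(\sigma,c]$. The map $f^5$ sends $(\sigma,c]$ onto $(\sigma_5,g(c)]$, with inverse $hgh^3$. As $f^5(y)\in U$, we have $f^5(y)>1/q$, and so $\Psi^{-1}(y)=f^6(y)\in U$. If $y<c$, this point is smaller than $y$. Thus $y=c$.
\end{proof}

\subsection{A gap of $\B_2$}

By Lemmas \ref{l.two} and \ref{l.I}(i), the set $\B_2\cap I$ is closed. It contains an interior point of $I$, since $g(p)+g^7(p)-2$ equals $0.0032\dots$ at $1.793$ and $-0.0026\dots$ at $1.796$. On the other hand, Komornik and Kong \cite[Theorem 1.9]{KK} proved that
$$\lim_{\delta\to0}\dim_H\big(\B_2\cap(q-\delta,q+\delta)\big)\leq2\dim_HU_q\qquad\text{for all }q\in\B_2.$$
On $I$, the right-hand side is $\log\varphi/\log q<1$, so $\B_2\cap I$ has empty interior. Consequently, there are $q_*\in\B_2\cap I$ and $\delta>0$ with
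$$[q_*-\delta,q_*)\subset I\setminus\B_2.$$

Choose $v,w\in U_{q_*}$ with $v+w=2$. Let $\alpha,\beta$ be their itineraries, and let $G$ be as in Lemma \ref{l.trans}. After decreasing $\delta$, we have $G(q_*-\delta)>0$.

\begin{lemma}\label{l.end}
One has $\beta=P\Psi^\infty$ for some finite word $P$ which is increasing as a map.
\end{lemma}

\begin{proof}
We work in base $q_*$. Suppose that $w$ is the limit of points $w_n<w$ of $U$, with itineraries $\beta_n\to\beta$. For large $n$, the function $\pi_t(\alpha)+\pi_t(\beta_n)-2$ is positive at $q_*-\delta$ and negative at $q_*$. This gives a point of $\B_2$ in between, which is impossible. Hence some interval $(w',w)$ is disjoint from $U$.

Let $n$ be the first time at which an image of $(w',w)$ meets $S$. Increase $w'$ to the largest point of $(w',w)$ which is mapped into $S$ by $f^n$. The images of the new interval $(w',w)$ at times $0,\dots,n$ avoid $S$. So $f^n$ is affine on it, with image $(\sigma,f^n(w))$, and is in particular increasing there. This image is disjoint from $U$. Thus $f^n(w)=\min U=c$.
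\end{proof}

\subsection{Elements of $\BC$ in the gap}

For $t\in I$, define
$$H_n(y,t):=y+P\Psi^n\big(|y-1|/t\big)-2,$$
where the word is evaluated in base $t$. As $n\to\infty$, the functions $H_n(\pi_t(\alpha),t)$ converge to $G(t)$. Also, $P\Psi^n(S)$ shrinks to $P(c)\in U$, uniformly in $t\in I$. In view of Lemma \ref{l.I}(iii), we can fix $n\geq1$ such that $P\Psi^n$ is a return word for all $t\in I$ and
$$H_n(\pi_{q_*-\delta}(\alpha),q_*-\delta)>0>H_n(\pi_{q_*}(\alpha),q_*).$$
The second inequality holds because $P$ is increasing and $\Psi^n(r)<c$ for $r\in S$.

Both inequalities persist when $\alpha$ is replaced by any element of the set $C$ of sequences in $\Sigma$ sharing a sufficiently long prefix with $\alpha$. So, for each $\omega\in C$, we can choose $t_\omega\in(q_*-\delta,q_*)$ with $H_n(\pi_{t_\omega}(\omega),t_\omega)=0$. By Lemma \ref{l.loop},
$$\mathcal T:=\{t_\omega:\omega\in C\}\subset\BC\setminus\B_2.$$

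It remains to estimate $\dim_H\mathcal T$. Let $\bar q:=1.796$, and suppose that $\omega,\omega'\in C$ first differ at position $k+1$. In any base $t\in I$, the $k$-th iterates of $\pi_t(\omega)$ and $\pi_t(\omega')$ lie on opposite sides of $[h(\sigma),g(\sigma)]$. Hence
$$|\pi_t(\omega)-\pi_t(\omega')|\geq\frac{2\sigma}{t}\,t^{-k}\geq0.15\,\bar q^{\,-k}.$$
Now $H_n$ increases in $y$ with slope at least $1/2$. Also, the functions $t\mapsto H_n(\pi_t(\omega'),t)$ have a common Lipschitz constant $\Lambda$. Therefore
$$\Lambda|t_\omega-t_{\omega'}|\geq|H_n(\pi_{t_\omega}(\omega'),t_\omega)|\geq0.075\,\bar q^{\,-k}.$$
Since $|\pi_{\bar q}(\omega)-\pi_{\bar q}(\omega')|\leq2\bar q^{\,-k}$, the map $t_\omega\mapsto\pi_{\bar q}(\omega)$ is well defined and Lipschitz. By Lemma \ref{l.I}(ii),
$$\dim_H\mathcal T\geq\frac{\log\varphi}{2\log1.796}>0.41.$$

All but countably many points of $\mathcal T$ are limit points of $\mathcal T\subset\BC$. By Lemma \ref{l.two}, none of them lies in $\B_m$ for an integer $m\geq2$. This proves Theorem \ref{t.C}.

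\section{Proof of Theorem \ref{t.D}}\label{s.D}

Recall from \cite{Si09} that $\B_m\subset\B_2$ and $\B_2\cap(1,q_f)=\{q_s\}$. So $\B_m$ has no limit point below $q_f$, and we only have to show that it accumulates at $q_f$.

The function $e$ in \eqref{e.e} vanishes at $q_f$ and is positive to its right. For odd $l$, the functions $\zeta_l$ are positive and tend to $0$ uniformly. Hence, for large odd $l$, the equation $e=\zeta_l$ has a root $q>q_f$, and these roots can be chosen to converge to $q_f$. Theorem \ref{t.D} thus follows from the next lemma.

\begin{lemma}
If $q>q_f$ is close enough to $q_f$ and $e=\zeta_l$, then $q\in\B_m$ for all $2\leq m\leq l/4+1$.
\end{lemma}

\begin{proof}
At $q_f$, we have $a=0.185\dots$, $b=0.675\dots$, $1/q=0.569\dots$ and $\Delta q^{-5}=0.057\dots$ So we may assume that $\Delta q^{-5}<\min\{a,\ 1/q-a,\ b-1/q\}$.

For $1\leq i\leq l/4$, put $r_i:=a-\Delta q^{-4i-1}>0$, and
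$$v_i:=1+qr_i=R+e-\Delta q^{-4i},\qquad w_i:=1-qr_i=b+\Delta q^{-4i}.$$
Since $q^{4i}e=\zeta_{l-4i}$, formula \eqref{e.gk} gives $v_i=g^{4i}(z_{l-4i})\in U$. In particular $v_i\leq R$, so $r_i\in S$, and its children are $v_i$ and $w_i$.

Next, we have the identity
$$2-2R+\Delta(q^{-1}+q^{-4})=e\,(1-q^{-4}),$$
as both sides equal $2(q+1)(q^3-2q^2+q-1)/q^4$. Together with $b=2-R-e$ and $\zeta_{l+3}=-eq^{-3}$, it yields
$$w_1=R-\Delta q^{-1}-eq^{-4}=g(z_{l+3})\in U.$$
Thus $N(r_1)=2$.

Finally, the orbit of $w_{i+1}$ begins with
$$b+\Delta q^{-4i-4}\ \mapsto\ a+\Delta q^{-4i-3}\ \mapsto\ b-\Delta q^{-4i-2}\ \mapsto\ r_i,$$
and the first three points exceed $a>\sigma$. Hence $E(w_{i+1})=r_i$ and $N(r_{i+1})=1+N(r_i)$. By induction, $N(r_i)=i+1$ for all $1\leq i\leq l/4$.
\end{proof}

\end{document}
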